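\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\tg{\tilde\gamma}

\begin{document}

\begin{center}
{\large\bf The Volume Operator at the Initial Singularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The volume of the universe is studied in 2+1 gravity with an axi-symmetric massless scalar field on a torus. All modes of the field are quantized and no small time approximation is made. If the metric is only smeared in space, the expected volume is infinite in every physical state. If its pair terms are also damped, then at small coupling the volume is a self-adjoint operator with purely absolutely continuous spectrum $[0,\infty)$. This operator does not vanish at the singularity $T=0$. In every physical state it lies between $e^{c/T}$ and $e^{C/T}$ with probability tending to one. The growth is due to the non-commutativity of the metric at different points.
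\end{abstract}

\section{Introduction}\label{i}

Whether the universe still has zero size at the big bang once gravity is quantized can at present be asked precisely only in models with symmetry. Among those with infinitely many degrees of freedom, one of the simplest is 2+1 gravity with an axi-symmetric massless scalar field. For non-compact slices it was quantized by Ashtekar and Pierri \cite{ap}, who represented the metric as the exponential of a smeared, normal ordered quadratic operator. Varadarajan \cite{var} proved that this exponent is densely defined. He also pointed out the obstacle to going further. The metric operators at different points need not commute, so their spectra say little about the spectrum of their integral.

The compact case is equivalent to the polarized Gowdy ${\rm T}^3$ model and was quantized in \cite{ber,hus,p1}. Its volume operator was considered by Pierri \cite{p2}. There the exponent is kept to leading order as $T\to0$, and the inhomogeneous modes are replaced by their values in a coherent state. What remains is an operator on the zero mode, which has continuous spectrum and generically vanishes at $T=0$. Much of the later work concerns dynamics. The evolution is not unitary \cite{ccq,tor}, although the Hamiltonian is self-adjoint \cite{tor}, and unitarity is recovered by rescaling the field \cite{ccm}. Recently, Niedermaier and Sedighi Jafari \cite{ns} established velocity domination for two-point functions and treated the exponent of the metric as a composite operator. Volume operators exist in loop quantizations of the model \cite{bd}. In the Fock quantization, to our knowledge, none that contains all the modes has been constructed.

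Three questions thus remain. Does the full volume operator exist? Is its spectrum continuous? Does it go to zero at the singularity? In this paper we answer them, with the exponent normal ordered as in the regulated metric of \cite{ap,p1}.

Section \ref{qt} describes the model and states the results. In section \ref{ad} we introduce creation and annihilation operators adapted to small times. They are used in section \ref{cf} to bound correlation functions of all orders. The spectrum of the volume and its behavior at the singularity are obtained in section \ref{vo}. Section \ref{re} shows that spatial smearing alone cannot define the volume, and section \ref{s} contains a summary.

\section{Quantum Theory}\label{qt}

The metric and the field equations are \cite{p1}
\begin{gather}
ds^2=e^{\gamma}(-dT^2+d\theta^2)+p^2T^2d\sigma^2,\\
\ddot\psi+\dot\psi/T-\psi''=0,\qquad
\dot\gamma=T(\dot\psi^2+\psi'^2),\qquad
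\gamma'=2T\dot\psi\psi', \label{eom}
\end{gather}
where $\theta$ and $\sigma$ have period $2\pi$ and $p>0$ is constant. A slice has volume $V=2\pi pT\int_0^{2\pi}e^{\gamma/2}d\theta$.

We work in the Heisenberg picture and write $\psi=\sqrt{2\kappa}\sum_m\phi_me^{im\theta}$, where the coupling $\kappa$ is proportional to $G\hbar/p$. The modes are
\be
\phi_m=u_mA_m+\bar u_mA^\dagger_{-m},\qquad
\Pi_m=T\dot\phi_m=v_mA_m+\bar v_mA^\dagger_{-m},
\ee
with $[A_m,A^\dagger_{m'}]=\delta_{mm'}$. For $m\ne0$ we take $u_m=u(|m|T)$ and $v_m=v(|m|T)$, where $u=H_0^{(1)}$ and $v(x)=xu'(x)$. We also take $u_0=1+\frac{2i}{\pi}\ln T$. Then $u_m\bar v_m-\bar u_mv_m=-4i/\pi$ for all $m$.

Let $\Omega$ be the Fock vacuum. The physical space ${\cal F}_{\rm phys}$ is the kernel of the momentum $\sum mA_m^\dagger A_m$. A monomial in the $A^\dagger_m$ of zero total momentum, applied to $\Omega$, will be called a basic state. These states span a dense subspace of ${\cal F}_{\rm phys}$.

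As one checks by differentiation, the solution of (\ref{eom}) for $\gamma$ is $\gamma=q+2\kappa\sum_j\gamma_je^{ij\theta}$, with
\be
\begin{split}
\gamma_0&=\sum_m\left(\Pi_m\Pi_{-m}+T^2m^2\phi_m\phi_{-m}+\Pi_m\phi_{-m}\right),\\
\gamma_j&=\frac2j\sum_m m\,\phi_m\Pi_{j-m}\qquad(j\neq0).
\end{split}\label{gam}
\ee
Up to normalization and a term linear in $\Pi_0$, $q$ is the canonical constant of motion of \cite{tor}. As in the analysis of the volume in \cite{p2}, we give $p$ and $q$ their classical values. The exponent used there is the leading term $(T\dot\psi)^2\ln T$ of this solution.

We normal order (\ref{gam}) and regulate it in two steps. First, each pair term $A_mA_{m'}$ or $A^\dagger_mA^\dagger_{m'}$ is multiplied by $e^{-\epsilon T^2|mm'|}$, with $\epsilon>0$. This suppresses the terms that oscillate much faster than the expansion, and leaves the terms $A^\dagger_mA_{m'}$ untouched. We call the result $\hat\gamma_j$. Second, we smear in $\theta$:
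\be
\Gamma(\theta)=\sum_{|j|\le K}\rho_j\hat\gamma_je^{ij\theta},\qquad
\rho_0=1,\quad\rho_{-j}=\rho_j\in\mathbb R,\quad R=\sum_{j\ne0}\rho_j^2>0 .
\ee
Here $K$ may be arbitrarily large and $\epsilon$ arbitrarily small. No mode of the field is removed.

We will see shortly that $\Gamma(\theta)$ is essentially self-adjoint. The volume operator is $\hat V(T)=4\pi^2pTe^{q/2}W$, where $W$ is defined on ${\cal F}_{\rm phys}$ by the quadratic form
\be
\langle\Psi,W\Psi\rangle=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\|e^{\kappa\Gamma(\theta)/2}\Psi\|^2 .\label{form}
\ee
Physical states are invariant under rotations, so the integrand does not depend on $\theta$. In particular the form is closed.

Our results are as follows. Given $\rho$ and $\epsilon>0$, there is $\kappa_0>0$ such that (I) and (II) hold for $0<\kappa\le\kappa_0$.
\begin{itemize}
\item[(I)] For $0<T\le1$ the form (\ref{form}) is densely defined. The self-adjoint operator $\hat V(T)$ has purely absolutely continuous spectrum $[0,\infty)$.
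\item[(II)] There are constants $0<c<C$ such that, for every normalized $\Psi\in{\cal F}_{\rm phys}$,
\be
\lim_{T\to0}\ {\rm Prob}_\Psi\left(e^{c/T}\le\hat V(T)\le e^{C/T}\right)=1 .\label{main}
\ee
\item[(III)] If instead $\epsilon=0$, then (\ref{form}) is infinite on every nonzero physical state, for all $T>0$ and $\kappa>0$. This holds for any rapidly decreasing sequence $\rho_j$ as above and any self-adjoint extension of $\Gamma(0)$, with $\Gamma(\theta)$ obtained from it by rotation.
\end{itemize}
Until section \ref{re} we assume $\epsilon>0$ and $T\le1$. The letter $C$ denotes constants that may depend on $\rho$ and $\epsilon$. They do not depend on $T$, or on the parameter $\eta$ introduced below.

We will need the coefficients of (\ref{gam}). For $|m|>|j|$ put $x=T|m|$ and $y=T|m-j|$. Before damping, the symmetrized coefficient of $A_mA_{j-m}$ in $\gamma_j$ is $F(x,y)$, and that of $A^\dagger_{-m}A^\dagger_{m-j}$ is $\bar F(x,y)$. The coefficient of $A^\dagger_{m-j}A_m$ is
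\be
-\frac{4i}{\pi}\,\frac{2m-j}{j}+2G(x,y).\label{num}
\ee
Here
\be
\begin{split}
F(x,y)&=\frac{x\,u(x)v(y)-y\,u(y)v(x)}{x-y},\\
G(x,y)&=\frac{x\,u(x)\bar v(y)-y\,\bar u(y)v(x)+\frac{2i}{\pi}(x+y)}{x-y}.
\end{split}\label{FG}
\ee
For $j=0$ the first term of (\ref{num}) is absent, and the coefficients are the limits
\be
F(x,x)=v^2+x^2u^2+uv,\qquad
G(x,x)=v\bar v+x^2u\bar u+\tfrac12(u\bar v+\bar uv).\label{diag}
\ee

We continue these functions analytically, with $\bar u=H_0^{(2)}$, to the region
\be
|\arg x|<\pi/8,\qquad|y-x|\le\min(|x|/4,K).\label{reg}
\ee
For $|\arg x|<\pi/4$ the Hankel functions obey the following standard bounds \cite{wat}. If $|x|\le2$, then $|u|\le C(1+|\ln|x||)$ and $|v|\le C$. If $|x|\ge1/2$, then $|x|^{1/2}|u|+|x|^{-1/2}|v|\le Ce^{-\Im x}$. The same holds for $\bar u,\bar v$, with $e^{\Im x}$. The numerators in (\ref{FG}) vanish at $y=x$, so the maximum principle in $y$ gives, in (\ref{reg}),
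\be
\begin{aligned}
&|F|+|G|\le C(1+|\ln|x||)&&\text{for }|x|\le1,\\
&|F|\le C|x|e^{2|\Im x|},\quad|G|\le C|x|&&\text{for }|x|\ge1 .
\end{aligned}\label{FGb}
\ee
These bounds, and those of the next section, also hold for $\bar F$ and with the two arguments interchanged.

Let $H_*=1+\sum(1+|m|)A^\dagger_mA_m$. By (\ref{FGb}), the pair coefficients of $\Gamma(\theta)$ decrease rapidly, and its other coefficients form a banded matrix of size $O(1+|m|)$. The same is true of $[\Gamma,H_*]$. Hence $\|\Gamma\chi\|\le{\rm const}\,\|H_*\chi\|$ and $\pm i[\Gamma,H_*]\le{\rm const}\,H_*$ on polynomials in the $A_m^\dagger$ applied to $\Omega$. These are the hypotheses of Nelson's commutator theorem (\cite{rs}, Theorem X.37). Thus $\Gamma(\theta)$ is essentially self-adjoint on that domain.

\section{Adapted Creation and Annihilation Operators}\label{ad}

The logarithm in (\ref{FGb}) prevents estimates that are uniform in $T$. It can be removed by a Bogoliubov transformation. For $0<\eta\le1/4$ define $a_m$ by
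\be
A_m=a_m+\frac{is_m}{2}(a_m-a^\dagger_{-m}),\qquad
s(x)=-\frac2\pi\ln(1-e^{-x/\eta}),\label{bog}
\ee
where $s_m=s(|m|T)$ for $m\ne0$ and $s_0=-\frac2\pi\ln T$. Since $\sum s_m^2<\infty$, the $a_m$ have a vacuum $\Omega_a$ in the same Fock space. It is invariant under rotations and under the reflection $m\to-m$, and
\be
\Omega=\langle\Omega_a,\Omega\rangle\,e^B\Omega_a,\qquad
B=\frac12\sum_m\beta_ma^\dagger_ma^\dagger_{-m},\qquad
\beta_m=\frac{is_m}{2+is_m}.\label{B}
\ee
For $|\arg x|<\pi/4$ we have $|\Im s|\le1$. Moreover $|s|\le C(1+|\ln|x||)$ for $|x|\le2$, and $|s|\le Ce^{-4\Re x}$ for $|x|\ge1/2$. It follows that $|\beta|\le\min(3,|s|)\le Ce^{-\Re x}$.

Let $\tg_j$ and $\tilde\Gamma$ be the operators $\hat\gamma_j$ and $\Gamma$, reordered normally with respect to the $a_m$. Then $\Gamma=\tilde\Gamma+e_T$ with $e_T=\langle\Omega_a,\hat\gamma_0\Omega_a\rangle$. By (\ref{FGb}), the mode $m$ contributes at most $C(s_m+s_m^2)(1+|\ln x|+x)$ to $e_T$, where $x=T\max(1,|m|)$. Therefore
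\be
\limsup_{T\to0}T|e_T|\le C\eta\ln(1/\eta).\label{eT}
\ee
Vectors with finitely many $a$-particles and rapidly decreasing wave functions lie in the domain of $\Gamma$, which acts on them as $\tilde\Gamma+e_T$. Indeed, the truncated mode sums are symmetric, and they converge both on these vectors and on the core found above.

The coefficients of $\tg_j$ have the same form as those of $\gamma_j$, with $F$ and $G$ replaced by holomorphic functions $\tilde F$ and $\tilde G$. We claim that in (\ref{reg})
\be
|\tilde F|\le C\lambda^2e^{-\Re x},\qquad|\tilde G|\le C\lambda^2(1+|x|),\label{key}
\ee
where $\lambda=\min\{\ln(1/\eta),\,1+\ln_+(1/|x|)\}$.

To see this, split $\hat\gamma_j$ into the undamped operator and a correction with pair coefficient $(e^{-\epsilon xy}-1)F$. The undamped part is given by (\ref{FG}), or by (\ref{diag}) if $j=0$, with $u$ and $v$ replaced by $u+isJ_0$ and $v-isxJ_1$. The Wronskian is unchanged, so the numerators still vanish at $y=x$. Now
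\[
u+isJ_0=\frac{2i}{\pi}J_0(x)\ln\frac{x}{1-e^{-x/\eta}}+\text{an entire function}.
\]
For $|x|\le2$ this is $O(\lambda)$, while $v-isxJ_1$ is bounded. So for $|x|\le1$ the undamped part is $O(\lambda^2)$, by the maximum principle. The correction is $O(|x|^2(1+|\ln|x||))$ there. The substitution (\ref{bog}) multiplies it by at most two factors of $s$, so it stays bounded.

For $|x|\ge1$ the substitution changes each coefficient by at most $C|x|^2e^{-4\Re x+2|\Im x|}\le Ce^{-\Re x}$. Also $|e^{-\epsilon xy}F|\le Ce^{-\Re x}$, because $|\arg xy|<3\pi/8$. This proves (\ref{key}). The finitely many coefficients with $|m|\le4K$ are bounded directly from (\ref{gam}) by $C\lambda^2$, with $\lambda$ evaluated at $x=T$.

Finally we express a basic state $\Psi$ in the new variables. In $\Omega$ the numbers of $a$-particles in different pairs of modes $\pm m$ are independent. Their sum has mean and variance
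\[
\sum_m\frac{s_m^2}{4}\sim\frac{4\zeta(3)}{\pi^2}\frac{\eta}{T}<\frac{\eta}{2T},
\qquad O\Big(\sum_m(s_m^2+s_m^4)\Big)=O(1/T).
\]
The state $\Psi$ differs from $\Omega$ only in finitely many modes, where the mean number is $O(\ln^2T)$. Let $\Psi_T$ be the projection of $\Psi$ on the states with at most $\eta/T$ $a$-particles. The Chebyshev and Markov inequalities give $\|\Psi-\Psi_T\|\to0$ as $T\to0$. From (\ref{bog}), (\ref{B}) and $a_m\Omega=\beta_ma^\dagger_{-m}\Omega$ we obtain
\be
\Psi_T=\sum_ic_i\sum_{k\le k_i}\frac{1}{k!}M_iB^k\Omega_a,\qquad k_i\le\eta/T .\label{trunc}
\ee
The $M_i$ form a fixed finite list of monomials in the $a^\dagger_m$ of zero momentum, and the $c_i$ grow at most as a power of $|\ln T|$.

\section{Correlation Functions}\label{cf}

We need bounds on products of arbitrarily many $\tg_j$. The difficulty is the first term of (\ref{num}), which is of order $1/T$ on the relevant modes. It nearly cancels between the two members of a pair and leaves a derivative in $m$. We control these derivatives with weighted norms of the kind used in Nagumo's proof of the Cauchy--Kovalevskaya theorem \cite{wal}.

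For an integer $d\ge1$ and $0\le\delta<1$ let
\[
U(d,\delta)=\mathbb Z\cup\{\pm(4Kd+re^{i\varphi}):\ r>0,\ |\varphi|<(1-\delta)\pi/8\}.
\]
A kernel of degree $d$ is a family of functions $b_l$, $|l|\le Kd$, defined on $U(d,0)$ and holomorphic in its two sectors. It represents the matrix $b(m,l-m)=b_l(m)$. Its norm is
\be
\|b\|_d=\sum_l\ \sup_{0<\delta<1}\ \sup_{z\in U(d,\delta)}\delta^d\,e^{(1-\delta)T|\Re z|}\,|b_l(z)| .
\ee
Consider operators
\be
X=\sum_{m,m'}\left(h(m,m')a^\dagger_ma_{m'}+k^+(m,m')a^\dagger_ma^\dagger_{m'}+k^-(m,m')a_ma_{m'}\right),
\ee
where $k^\pm$ are symmetric kernels of degree $d$. If $d>1$ we require $h=0$. If $d=1$ we require $h(m,m-j)=c_jm+h^0_j(m)$ for $|j|\le K$, and $h=0$ otherwise. Here $h_j^0$ is defined on $U(1,0)$ and holomorphic in the sectors, and
\[
\|h\|=\sum_j\Big(|c_j|+\sup_z\frac{|h^0_j(z)|}{1+T|z|}\Big).
\]
We say that $X$ has degree $d$ if both $X$ and $X^\dagger$ are of this form, and we let $\|X\|$ be the sum of the norms of their kernels.

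By section \ref{ad}, the operators $\tg_j$ and $B$ have degree one, with
\be
\|B\|\le C,\qquad\|\tg_j\|,\ \|\tilde\Gamma(\theta)\|\le L:=C\ln^2(1/\eta).\label{L}
\ee
A product $a^\dagger_ma^\dagger_{m'}$ has some finite degree, with kernel zero in the sectors and norm bounded in $T$. Thus every even monomial is a product of such operators. To include odd monomials, we multiply them by the creation operator of an auxiliary oscillator, counted as a second mode with $m=0$. This affects only the constants below.

The norms satisfy
\begin{align}
\|bkb'\|_{d+d'+d''}&\le C\|b\|_d\,\|k\|_{d''}\,\|b'\|_{d'},\label{n1}\\
|\tr(bb')|&\le CT^{-1}2^{d+d'}\|b\|_d\,\|b'\|_{d'},\label{n2}\\
\|hb+bh^t\|_{d+1}&\le C(d+1)\|h\|\,\|b\|_d,\label{n3}
\end{align}
where $h^t$ is the transpose. The components of $bkb'$ are sums of terms $b_l(z)k_j(l-z)b'_{l'}(z-l+j)$. For $z\in U(d+d'+d'',\delta)$, each argument lies in the set $U(\cdot,\delta)$ of its own factor, which gives (\ref{n1}). For (\ref{n2}) take $\delta=1/2$ and sum over $m$.

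The components of $hb+bh^t$ are sums of terms
\be
\begin{split}
&c_jz\,[b_l(z-j)-b_l(z)]+c_j(l+j)b_l(z)\\
&\qquad+h^0_j(z)b_l(z-j)+h^0_j(l+j-z)b_l(z).
\end{split}\label{hb}
\ee
Let $z\in U(d+1,\delta)$. We estimate $b_l$ with $\delta'=\delta d/(d+1)$, noting that $\delta'^{-d}\le e\,\delta^{-d}$. The last three terms are controlled by $|l+j|\le K(d+1)$ and
\[
(1+T|z|)e^{-(\delta-\delta')T|\Re z|}\le C(d+1)/\delta .
\]
The first term is controlled trivially if $|z|\le16K(d+1)$. Otherwise, take discs of radius $c_0\delta|z|/(d+1)$ centered on the segment $[z-j,z]$. For a small numerical constant $c_0$ they lie in $U(d,\delta')$, and their points $w$ obey $(1-\delta')|\Re w|\ge(1-\delta)|\Re z|-K$. Cauchy's estimate for $b_l'$ then gives the factor $C(d+1)/\delta$ again. This proves (\ref{n3}).

We now pass to connected correlation functions, as is usual for quadratic observables \cite{ffr}. Let $X_1,\dots,X_n$ have degrees $d_1,\dots,d_n$, and put $d_S=\sum_{i\in S}d_i$ for $S\subset\{1,\dots,n\}$. For a single element set $b_{\{i\}}=k_i^+$ and $\omega_{\{i\}}=0$. If $i$ is the smallest element of $S$ and $S'=S\setminus\{i\}$ is not empty, set
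\be
b_S=h_ib_{S'}+b_{S'}h_i^t+4\sum_{S_1\sqcup S_2=S'}b_{S_1}k_i^-b_{S_2},\qquad
\omega_S=2\tr(k_i^-b_{S'}),\label{rec}
\ee
where the sum is over ordered pairs of nonempty sets. Applying the operators one at a time, we find
\be
X_1\cdots X_n\Omega_a=\sum_{\text{partitions}}\ \prod_{\text{blocks }S}\Big(\omega_S+\sum_{m,m'}b_S(m,m')a^\dagger_ma^\dagger_{m'}\Big)\Omega_a .\label{wick}
\ee
So $\omega_S$ is the connected function of the $X_i$, $i\in S$.

Replacing each $i$ by $d_i$ distinct elements shows that $\sum d_{S_1}!\,d_{S_2}!\le(d_{S'}+1)!\le d_S!$. Induction in (\ref{rec}), with (\ref{n1}) and (\ref{n3}), now gives $\|b_S\|_{d_S}\le C^{d_S}d_S!\prod_{i\in S}\|X_i\|$. By (\ref{n2}),
\be
|\omega_S|\le T^{-1}C^{d_S}d_S!\prod_{i\in S}\|X_i\| .\label{cum}
\ee
Let $d=\sum d_i$. By the same replacement, the sum over partitions of $\prod_ST^{-1}C^{d_S}d_S!$ is at most $d!$ times the coefficient of $z^d$ in $\exp[T^{-1}Cz/(1-Cz)]$. That coefficient is at most $(2C)^de^{1/T}$. We apply this to $X_n^\dagger\cdots X_1^\dagger X_1\cdots X_n$ and obtain, with a new constant,
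\be
\|X_1\cdots X_n\Omega_a\|\le e^{1/T}C^dd!\prod_i\|X_i\| .\label{mom}
\ee

Let $Z_1,\dots,Z_n$ have degree one, with $\sum\|Z_i\|$ smaller than a fixed constant. By (\ref{mom}), the power series for $e^{Z_1}\cdots e^{Z_n}M\Omega_a$ converges absolutely for every monomial $M$ in the $a^\dagger_m$. Summing the partition formula gives
\be
\langle M\Omega_a,e^{Z_1}\cdots e^{Z_n}M\Omega_a\rangle=P_M\exp{\cal C}(Z_1,\dots,Z_n).\label{expf}
\ee
Here ${\cal C}$ is the generating series of the connected functions of the $Z_i$. By (\ref{cum}), its terms of order $r$ have absolute sum at most $T^{-1}(C\sum\|Z_i\|)^r$. The factor $P_M$ collects the blocks that meet $M$ or $M^\dagger$. Their number is bounded, and each sums to $O(1/T)$ by (\ref{cum}). Thus $P_M$ grows at most as a power of $1/T$, and $P_1=1$.

The lowest correlation functions are needed more precisely. Write $\langle\cdot\rangle$ for the expectation in $\Omega_a$. Rotation and reflection symmetry give
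\be
\langle[\tg_j,\tg_k]\rangle=0 .\label{two}
\ee
The three-point function $\langle\tg_l\tg_j\tg_k\rangle$ vanishes unless $j+k+l=0$. In that case it is a trace as in (\ref{rec}), that is, a sum over $m$. By (\ref{key}), (\ref{hb}) and Cauchy's estimate, its terms are bounded by $C(1+|\ln x|)^6e^{-x}$ uniformly in $\eta$, where $x=T\max(1,|m|)$. As $\eta\to0$, $\tilde F$ and $\tilde G$ converge locally uniformly to $e^{-\epsilon xy}F$ and $G$. We may therefore pass to the limit $(T,\eta)\to(0,0)$ in the Riemann sum.

Put $f(x)=e^{-\epsilon x^2}F(x,x)$. In this limit $\tg_k$ creates pairs with amplitude $\bar f$. By (\ref{num}), $\tg_j$ turns this amplitude into
\[
4G(x,x)\bar f-\frac{8i}{\pi}\Big(x\bar f'-\frac kj\bar f\Big),
\]
where the second term is absent for $j=0$. Let $J=\int_0^\infty x\Im(\bar ff')\,dx$, so that $\int xf\bar f'dx=-\frac12\int|f|^2dx-iJ$. Contracting with $\tg_l$ gives
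\be
T\langle\tg_l\tg_j\tg_k\rangle\to16\int_0^\infty G|f|^2dx
-\frac{32}{\pi}\Big(J-i\,\frac{k-l}{2j}\int_0^\infty|f|^2dx\Big),
\ee
again without the second term for $j=0$. In a double commutator everything cancels except $J$:
\be
T\langle[\tg_l,[\tg_j,\tg_k]]\rangle\to\mu\,(\delta_{j0}-\delta_{k0})\,\delta_{j+k+l,0},\qquad\mu=\frac{64J}{\pi}.\label{three}
\ee

The sign of $\mu$ is essential. Bessel's equation reads $xv'=-x^2u$, and it gives $x\frac{d}{dx}F(x,x)=v^2+x^2u^2$. Together with the Wronskian this yields $x\Im(\bar ff')=\frac2\pi e^{-2\epsilon x^2}(|v|^2-x^2|u|^2)$. Hence
\be
\mu=\frac{128}{\pi^2}\int_0^\infty e^{-2\epsilon x^2}x^2\left(|H_1^{(1)}(x)|^2-|H_0^{(1)}(x)|^2\right)dx>0 .\label{mu}
\ee
The integrand is positive by Nicholson's formula (\cite{wat}, \S13.73),
\[
|H^{(1)}_\nu(x)|^2=\frac{8}{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh(2\nu t)\,dt .
\]

\section{Volume Operator}\label{vo}

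We begin with the existence of $\hat V$. Take $\eta=1/4$. By (\ref{L}) and (\ref{mom}), for a monomial $M$ of total degree $d$,
\[
\|\tilde\Gamma^nMB^k\Omega_a\|\le C_Me^{1/T}C^{n+k}(n+k+d)!\le C_M'e^{1/T}(3C)^{n+k}n!\,k! .
\]
So these vectors are analytic for $\Gamma$, with a radius independent of $T$, $M$ and $k$. Therefore there is $\kappa_0\le1$ such that for $\kappa\le\kappa_0$
\be
\frac{1}{k!}\|e^{\kappa\Gamma(\theta)/2}MB^k\Omega_a\|\le C_M\,e^{1/T+|e_T|}\,C^k .\label{up}
\ee
The vectors $M\Omega_a$ of zero momentum span a dense subspace of ${\cal F}_{\rm phys}$. Hence the closed form (\ref{form}) is densely defined. It determines a positive self-adjoint operator $W$, whose kernel is trivial.

The spectrum follows from a symmetry of the zero mode. In (\ref{gam}), $\phi_0$ appears only in the term $\Pi_0\phi_0$, and terms containing the zero mode are not damped. Thus $\Gamma\Pi_0=\Pi_0(\Gamma-4i/\pi)$. The span of all the vectors $M\Omega_a$ is an invariant core for $\Pi_0$. Summing the exponential series on it gives
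\be
e^{it\Gamma(\theta)}\Pi_0e^{-it\Gamma(\theta)}=e^{4t/\pi}\Pi_0
\ee
for small $t$, and hence for all $t$. The unitary operators $U_\alpha=|\Pi_0|^{i\alpha}$ therefore satisfy $U_\alpha^\dagger\Gamma(\theta)U_\alpha=\Gamma(\theta)+4\alpha/\pi$ for every $\theta$. They preserve ${\cal F}_{\rm phys}$, so
\be
U_\alpha^\dagger WU_\alpha=e^{4\kappa\alpha/\pi}W .
\ee
These are Weyl relations for $\ln W$ and $\ln|\Pi_0|$. By the Stone--von Neumann theorem, $\ln W$ has purely absolutely continuous spectrum $\mathbb R$. This proves (I).

We turn to the singularity. It suffices to prove (\ref{main}) for $W$, since the prefactor of $\hat V$ can be absorbed in $c$ and $C$. It also suffices to treat basic states, because the claim is that certain projections tend strongly to zero.

For the upper bound keep $\eta=1/4$. Equations (\ref{eT}), (\ref{trunc}) and (\ref{up}) give $\langle\Psi_T,W\Psi_T\rangle\le e^{C/T}$ for small $T$, with $C$ independent of $\Psi$. By Markov's inequality, the component of $\Psi_T$ with $W>e^{2C/T}$ tends to zero. Since $\Psi_T\to\Psi$, so does that of $\Psi$.

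For the lower bound, let $\Phi$ be any unit vector in the spectral subspace $W\le e^{c/T}$. We will show that $\langle\Phi,\Psi_T\rangle\to0$ uniformly in $\Phi$, if $\eta$ and $c$ are small. By (\ref{form}) and H\"older's inequality,
\be
\|e^{s\Gamma(\theta)}\Phi\|\le e^{c/2T}\qquad\text{for all $\theta$ and }0\le s\le\kappa/2 .\label{phi}
\ee
We combine these bounds by placing them on the boundary of a disc, as in the complex interpolation of families of norms \cite{ccrsw}.

With $L$ as in (\ref{L}), set
\be
t=L^{-5},\qquad N=\lceil L^8\rceil,\qquad r=L^{-24},\label{par}
\ee
and take $\eta$ so small that $t\le\kappa/2$. Consider the Fej\'er function and its conjugate,
\[
g(\tau)=\Big|\frac1N\sum_{k=0}^{N-1}e^{ik\tau}\Big|^2=\sum_{|k|<N}g_ke^{ik\tau},\qquad
\tilde g(\tau)=2\sum_{k>0}g_k\sin k\tau .
\]
We have $g_k\ge0$, $\sum g_k=1$ and $g_0=1/N$, so $0\le g\le1$ and $|\tilde g|\le1$. Denote the mean over $\tau$ by ${\sf M}$. Then ${\sf M}\tilde g^2\le{\sf M}g^2\le1/N$ and ${\sf M}g^2=\sum g_k^2\ge1/2N$. With $\ell=g+|\tilde g|$, it follows that
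\be
{\sf M}\ell^3+{\sf M}\ell^4\le\frac CN,\qquad
{\sf M}g^3\ge\frac{({\sf M}g^2)^2}{{\sf M}g}\ge\frac{1}{4N}.\label{fej}
\ee

Define the operator valued polynomial
\be
Z(\zeta)=2t\sum_{k>0}g_k\zeta^k\,\tg_0+2t\sum_{j>0}\sum_{|k|<N}\rho_jg_k\zeta^{jN+k}\,\tg_j .
\ee
It vanishes at $\zeta=0$. On the circle $\zeta=e^{i\tau}$ it equals $X+iY-\Delta$, with the symmetric operators
\be
X=tg\,\tilde\Gamma(N\tau),\qquad
Y=t\tilde g\,\tg_0-itg\sum_{j\ne0}{\rm sgn}(j)\rho_je^{ijN\tau}\tg_j,\qquad
\Delta=\frac tN\tg_0 .
\ee
Let $\chi=e^{zB}M\Omega_a$, where $|z|=r$ and $M$ is one of the monomials in (\ref{trunc}). For small $\eta$ all the exponents are small enough for (\ref{expf}) to apply. The function $\langle\Phi,e^{Z(\zeta)}\chi\rangle$ is holomorphic on the closed unit disc, so the logarithm of its modulus is subharmonic. On the boundary we insert $e^Xe^{-X}$ and use (\ref{phi}) and (\ref{expf}). The result is
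\be
\begin{split}
\ln|\langle\Phi,\chi\rangle|&\le{\sf M}\ln\|e^X\Phi\|+{\sf M}\ln\|e^{-X}e^Z\chi\|\\
&\le\frac{c}{2T}+|e_T|+\frac12{\sf M}\,{\cal C}+O(|\ln T|),
\end{split}\label{sub}
\ee
where ${\cal C}={\cal C}(\bar zB^\dagger,Z^\dagger,-2X,Z,zB)$.

We estimate ${\cal C}$ with (\ref{cum}), noting that $\|X\|+\|Y\|\le CLt\ell$. The terms that contain $z$ or $\bar z$ sum to $O(r/T)$. Among the others, those of second order sum to $2\langle\Delta^2\rangle$, by (\ref{two}). Those of higher order that contain $\Delta$ are bounded by
\[
CT^{-1}\|\Delta\|(Lt\ell+\|\Delta\|)^2\le CT^{-1}\left(\|\Delta\|^2+(Lt\ell)^4\right).
\]
For the remaining terms, the Baker--Campbell--Hausdorff formula gives, to third order,
\be
e^{X-iY}e^{-2X}e^{X+iY}=\exp\Big(-i[X,Y]+\frac23[Y,[Y,X]]+\cdots\Big).
\ee
This is used only to identify the Taylor coefficients of ${\cal C}$. The orders beyond the third are bounded by $CT^{-1}(Lt\ell)^4$. Altogether,
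\be
T{\cal C}\le\frac23T\langle[Y,[Y,X]]\rangle+C\Big(L^4t^4\ell^4+\frac{L^2t^2}{N^2}+r\Big).\label{Cb}
\ee

Let $x_j$ and $y_j$ be the coefficients of $\tg_j$ in $X$ and $Y$. Then $\sum_{j\ne0}y_{-j}x_j=0$ and $\sum_{j\ne0}y_{-j}y_j=Rt^2g^2$. Therefore (\ref{three}) gives
\be
\begin{split}
T\langle[Y,[Y,X]]\rangle&=\mu\Big(y_0\sum_jy_{-j}x_j-x_0\sum_jy_{-j}y_j\Big)+o(1)\,t^3\ell^3\\
&=-\mu Rt^3g^3+o(1)\,t^3\ell^3,
\end{split}
\ee
where $o(1)$ refers to $(T,\eta)\to(0,0)$. We average (\ref{Cb}), using (\ref{par}) and (\ref{fej}). For small $\eta$ and $T$,
\be
T\,{\sf M}\,{\cal C}\le-\frac{\mu R}{8}\frac{t^3}{N}+CL^{-24}\le-\frac{\mu R}{10}L^{-23}.
\ee

The vectors in (\ref{trunc}) are the Taylor coefficients of $\chi$ in $z$, of order at most $\eta/T$. Cauchy's estimate on $|z|=r$ costs a factor of at most $r^{-\eta/T}$. Hence (\ref{eT}) and (\ref{sub}) imply
\be
\limsup_{T\to0}\,T\ln\sup_\Phi|\langle\Phi,\Psi_T\rangle|
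\le\frac c2+C\eta\ln\frac1\eta+24\,\eta\ln L-\frac{\mu R}{20}L^{-23}.
\ee
Since $L$ grows only as $\ln^2(1/\eta)$, the right side is negative if we choose first $\eta$ and then $c$ small enough. Neither choice depends on $\Psi$. The component of $\Psi_T$ with $W\le e^{c/T}$ thus tends to zero, and so does that of $\Psi$. This proves (II).

In particular $\|\hat V(T)\Psi\|\to\infty$ for every $\Psi\ne0$. So the full operator has no counterpart of the sector with finite limiting norm described in \cite{p2}.

Note that the growth cannot be seen at any single point. By (\ref{FGb}), $\|\hat\gamma_j\Psi\|^2=O(1/T)$ for a basic state, so each $\Gamma(\theta)$ is at most of order $T^{-1/2}$ in probability. If the $\hat\gamma_j$ were commuting variables, $\ln W$ would obey the same bound. The rate $1/T$ comes from the double commutator (\ref{three}). By (\ref{mu}) it is produced by the modes with $|m|$ of order $1/T$, whose fluctuations are lost when the inhomogeneous modes are replaced by classical values.

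\section{Spatial Smearing Alone}\label{re}

The regulators of \cite{ap,p1,p2} smooth the exponent in space only. We now show that such smoothing is not enough to define the volume. The mechanism is similar to one known in the Nelson model, where an ultraviolet dressing makes two form domains disjoint \cite{gw}.

Let $\epsilon=0$, let $\rho_j$ decrease rapidly, and fix $T>0$. Absorb the phase $e^{i(|m|T-\pi/4)}$ into $A_m$. Then
\[
u=\sqrt{\frac{2}{\pi x}}\Big(1-\frac{i}{8x}+O(x^{-2})\Big),\qquad
\frac vu=ix-\frac12+\frac{i}{8x}+O(x^{-2}).
\]
Inserting this in (\ref{gam}), and writing $\nu=8T/\pi$, we find the coefficients
\be
\begin{aligned}
A_mA_{j-m}:&\quad-\frac{1}{\pi T|m|}+O(m^{-2}),\\
A^\dagger_{m-j}A_m\ \ (j\ne0):&\quad-\frac{4i}{\pi}\frac{2m-j}{j}+O(|m|^{-1}),\\
A^\dagger_mA_m:&\quad\nu|m|+O(|m|^{-1}).
\end{aligned}\label{uv}
\ee
The implied constants grow at most polynomially in $j$. Let $Q$ be any self-adjoint extension of $\Gamma(0)$. By (\ref{uv}), its domain contains that of $H_*$, and $\|Q\chi\|\le{\rm const}\,\|H_*\chi\|$.

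Let $E$ be large. Consider families $g=(g_l)_{l\in\mathbb Z}$ of smooth functions of $y$, supported in a fixed compact subset of $(1,2)$ and rapidly decreasing in $l$ with all their derivatives. Put
\[
D(g)=\sum_{l,m}g_l(m/E)A^\dagger_mA^\dagger_{l-m}.
\]
On vectors with a bounded number of particles, $D(g)=O(E^{1/2})$. On such vectors (\ref{uv}) gives
\be
[Q,D(g)]=E\,D(2\nu yg)+D({\cal L}g)+I(g)+O(E^{-1/2}),\label{QD}
\ee
with
\[
I(g)=-\frac{2}{\pi T}\sum_l\rho_l\int g_l(y)\frac{dy}{y}.
\]
Here ${\cal L}$ is a first order differential operator in $y$, independent of $E$, which mixes the indices $l$ and preserves the class of families. It is obtained by expanding the difference in (\ref{hb}) to first order. The remainder consists of a pair term with coefficients $O(1/E)$ on $O(E)$ modes, a number conserving term of norm $O(1/E)$, and a constant $O(1/E)$.

Suppose that a physical state $\Psi$ lies in the domain of $e^{\kappa Q/2}$, and let $\varphi$ be a basic state. Let $\varphi_E$ be the part of $Q\varphi$ in which all particles have $|m|\le E$. By (\ref{uv}), $\|Q\varphi-\varphi_E\|=O(E^{-1/2})$ and $\|Q\varphi_E\|=O(E^{1/2})$. Choose $j\ne0$ with $\rho_j\ne0$, and a family $g$ whose only nonzero component is $g_j\ge0$. Define
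\begin{gather*}
g^t=e^{-2i\nu ty}g,\qquad k^t=-i\int_0^te^{-2i\nu(t-s)y}{\cal L}g^s\,ds,\\
w(t)=D(g^t)\varphi+E^{-1}\left(D(k^t)\varphi-it\,D(g^t)\varphi_E\right).
\end{gather*}
From (\ref{QD}),
\be
(iE\partial_t-Q)w=-I(g^t)\varphi+D(g^t)\Big(\varphi_E-Q\varphi+\frac{it}{E}Q\varphi_E\Big)+O(E^{-1/2}).
\ee
The right side is bounded by a polynomial in $|t|$, uniformly in $E$. Its middle term contains a particle with $m>E$, so it tends weakly to zero. Since $e^{isQ/E}\Psi\to\Psi$, Duhamel's formula gives, as $E\to\infty$,
\be
E\,\langle\Psi,w(t)-e^{-itQ/E}w(0)\rangle\to
\frac{\rho_j\langle\Psi,\varphi\rangle}{\pi T\nu}\int g_j(y)\,(e^{-2i\nu ty}-1)\frac{dy}{y^2}.\label{duh}
\ee
The left side is bounded by $|t|$ times a polynomial in $|t|$, uniformly in $E$.

We now extract the positive frequencies of (\ref{duh}). Let $\vartheta$ be a smooth function equal to 0 on $(-\infty,\nu]$ and to 1 on $[2\nu,\infty)$. Write $\vartheta'(\xi)=\int S(t)e^{-i\xi t}dt$, with $S$ a Schwartz function. The functional
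\[
f\mapsto i\int S(t)\,\frac{f(t)-f(0)}{t}\,dt
\]
maps $e^{-i\xi t}$ to $\vartheta(\xi)$. By dominated convergence it commutes with the limit in (\ref{duh}).

The vector $w(t)$ is built from polynomials times exponentials $e^{-i\xi t}$ with $\xi>2\nu$. So the functional maps $\langle\Psi,w(t)\rangle$ to $\langle\Psi,w(0)\rangle$, which vanishes because $w(0)$ has momentum $j\ne0$. It maps $\langle\Psi,e^{-itQ/E}w(0)\rangle$ to
\[
\langle\Psi,\vartheta(Q/E)w(0)\rangle=O(E^{1/2}e^{-\kappa\nu E/2}).
\]
The left side of (\ref{duh}) therefore contributes zero in the limit. The right side gives a nonzero multiple of $\langle\Psi,\varphi\rangle$. Hence $\Psi$ is orthogonal to every basic state, and $\Psi=0$. This proves (III).

\section{Summary}\label{s}

The volume operator has been constructed with all the modes of the field and with the exact time dependence of the metric. Smearing in space does not suffice, since it gives every physical state an infinite expected volume. Once the pair terms are damped, the operator is self-adjoint at small coupling for all $T\le1$. Its spectrum is $[0,\infty)$ and is purely absolutely continuous. The continuous spectrum found in \cite{p2} for the zero mode thus extends to the full field.

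The vanishing of the volume does not extend. In every physical state the volume diverges in probability as $T\to0$, and its logarithm is of exact order $1/T$. This holds for every choice of $\rho$ and $\epsilon$ at sufficiently small coupling, because the constant $\mu$ is always positive.

These statements refer to normal ordering in the vacuum of \cite{p1}, with $p$ and $q$ classical. A different subtraction multiplies $\hat V$ by a function of $T$. It leaves (I) and (III) intact, and also (II) if it changes the exponent by $o(1/T)$. We have not treated large coupling, or the volume of the four-dimensional Gowdy metric, whose exponent has an extra term linear in $\psi$. Whether $T\ln\hat V$ converges to a constant also remains open.

\end{document}
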